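\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cM{{\cal M}}
\def\cE{{\cal E}}
\def\cC{{\cal C}}
\def\cT{{\cal T}}
\def\cJ{{\cal J}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\dist{{\rm dist}}

\begin{document}
\title{Power laws for transmission through a random nonlinear slab}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
We consider the stationary focusing cubic Schr\"odinger equation in a slab made of $n$ independent random layers, with the transmitted wave prescribed. This fixed output problem was posed by Devillard and Souillard in 1986. We determine the decay rate of its transmission coefficient $T_n$. In probability, $T_n$ is of exact order $n^{-1}$ if the widths of the layers have a density, and of exact order $n^{-4/5}$ if the widths are equal. Up to logarithms, the same laws hold almost surely outside a set of $n$ of density zero. Exceptional values of $n$ do occur: almost surely $\limsup T_n=1$.
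\end{quote}

\section{Introduction}

A long one-dimensional random medium transmits an exponentially small fraction of a linear wave. Devillard and Souillard \cite{DS} found that a focusing nonlinearity replaces this exponential decay by a much slower, polynomial one. Their model has become a standard example of the competition between disorder and nonlinearity, see \cite{DR,KPW,GK}. To our knowledge, however, the exponent of the power law has not been rigorously determined for layered media.

The purpose of this paper is to determine it. The exponent does not depend on the frequency, on the output, or on the strength of the disorder and of the nonlinearity. It does depend on whether the interfaces between the layers form a lattice.

We first define the model and recall what is known about it.

\subsection{Setup}

Let $(V_n)_{n\ge1}$ and $(\ell_n)_{n\ge1}$ be two independent sequences of i.i.d.\ random variables, with $\ell_n>0$. Put $L_n=\ell_1+\dots+\ell_n$ and $V(x)=V_n$ for $L_{n-1}\le x<L_n$. Given $k>0$ and $\alpha>0$, the wave in the slab $[0,L_n]$ satisfies
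\begin{equation}\label{nls}
-\psi''+V\psi-\alpha|\psi|^2\psi=k^2\psi .
\end{equation}
Outside the slab the medium is free and linear. The wave comes from the right, so that $\psi$ is a $C^1$ function with
\[
\psi(x)=t\,\e^{-\i kx}\quad(x\le0),\qquad
\psi(x)=a_n\e^{-\i kx}+b_n\e^{\i kx}\quad(x\ge L_n).
\]
In the fixed output problem the amplitude $t\neq0$ is given. It determines $\psi$, and hence the transmission coefficient
\[
T_n=|t|^2/|a_n|^2\in\,]0,1].
\]
Conservation of the flux reads $|a_n|^2-|b_n|^2=|t|^2$. Since $|\psi'|^2+k^2|\psi|^2=2k^2(|a_n|^2+|b_n|^2)$ at $x=L_n$, we have
\begin{equation}\label{flux}
\frac1{T_n}=\frac12+\frac{|\psi'(L_n)|^2+k^2|\psi(L_n)|^2}{4k^2|t|^2}.
\end{equation}
Decay of the transmission is thus the same thing as growth of the solution of a Cauchy problem. For linear samples this is the correspondence between transmission and norms of transfer matrices, which is derived from unitarity for general reservoirs in \cite{BJP}.

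We call a distribution {\em regular} if it has a density, and this density is bounded below by a positive constant on some open interval. Throughout the paper $V_1$ is bounded and has a regular distribution. For the widths we consider two cases.
\begin{quote}
{\bf (R)} Random widths: $\ell_1$ has a regular distribution.

{\bf (E)} Equal widths: $\ell_1$ is a constant.
\end{quote}
Case (R) includes interfaces at the points of a Poisson process.

The rigorous estimate behind the polynomial decay is a bound on the change of energy at an interface, see \cite[Theorem 3]{DS} and \cite[Section III]{Io}.\footnote{Our description of \cite{DS} is based on its abstract and on the account in \cite{Io}. No result of either paper is used in our proofs.} In the present setting it shows that the amplitude ratio $|t/a_n|$ is at least $c/n$, that is, $T_n\ge cn^{-2}$.

There is also a non-rigorous prediction. If $x$ is read as time, \eqref{nls} describes a quartic oscillator with a random frequency. Mallick and Marcq \cite{MM1,MM2} found, by formal averaging and numerically, that the energy of such an oscillator grows linearly under Ornstein--Uhlenbeck noise. In \cite{Ma} the growth exponent is related to the decay of the power spectrum of the noise. The spectrum of a step potential has the same inverse square envelope as that of Ornstein--Uhlenbeck noise, so \eqref{flux} suggests $T_n\approx n^{-1}$. We shall see that this is correct in case (R) and wrong in case (E).

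\subsection{Results}

Set
\[
\beta=1\quad\text{in case (R)},\qquad \beta=\frac45\quad\text{in case (E)}.
\]
We prove the following.

\begin{theorem}\label{main}
Let $k>0$, $\alpha>0$ and $t\ne0$ be arbitrary.
\begin{enumerate}[{\rm (1)}]
\item $T_n$ is of exact order $n^{-\beta}$ in probability:
\[
\lim_{K\to\infty}\ \inf_{n\ge1}\ \PP\left(K^{-1}\le n^{\beta}T_n\le K\right)=1 .
\]
\item Almost surely, $T_n\ge n^{-\beta}(\log n)^{-10}$ for all large $n$, and $T_n\le n^{-\beta}(\log n)^{10}$ for all $n$ outside a set of density zero.
\item Almost surely, $\limsup_{n\to\infty}T_n=1$.
\end{enumerate}
\end{theorem}

Together with the law of large numbers for $L_n$, this gives

\begin{corollary}
If $\EE\,\ell_1<\infty$, then $\log T_n/\log L_n\to-\beta$ in probability, and almost surely
\[
\liminf_{n\to\infty}\frac{\log T_n}{\log L_n}=-\beta,\qquad
\limsup_{n\to\infty}\frac{\log T_n}{\log L_n}=0 .
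\]
\end{corollary}

In \cite{DS} the transmission is said to vanish for almost every realization. By Part (3), for the media considered here this cannot mean convergence of the whole sequence $T_n$.

The origin of the two exponents can be described informally. Let $\sqrt y$ be the spatial frequency of the oscillations of $|\psi|^2$, so that $T_n$ is typically of order $y^{-2}$. One layer changes $y$ by a bounded random amount. In case (R) this leads to diffusion, $y\approx n^{1/2}$. In case (E), with unit widths, a layer contains a whole number of oscillations when $y$ is close to a square $m^2$. It is then almost transparent, whatever the value of $V_n$. At distance $D\gtrsim1$ from $m^2$ the diffusion coefficient is only $(D/m)^2$. Its harmonic mean between consecutive squares is of order $1/m=y^{-1/2}$, which leads to $y\approx n^{2/5}$.

Diffusion limits for random iterations of cylinder maps away from resonances are obtained in \cite{CGK}. Here the resonances determine the answer, and we do not go through a diffusion limit. The Cauchy data form a non-reversible Markov chain which preserves area. We prove a Poincar\'e inequality for this chain and a matching bound on the flux through a resonance. We then use the method of Nash \cite{Na}. The Poincar\'e inequality comes from comparison along paths, as in \cite{DSt}. To deal with non-reversibility we apply it to functions of both space and time, an idea used for kinetic equations in \cite{AAMN}.

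We do not identify a limit law for $n^\beta T_n$, and we do not treat potentials with singular distributions or the fixed input problem.

\section{Proofs}

\subsection{Preliminaries}

After rescaling $x$ and $\psi$ we may assume that $\alpha=2$ and, in case (E), that $\ell_n=1$. Put $\kappa=1$ in case (R) and $\kappa=2$ in case (E), so that $\beta=4/(3+\kappa)$.

The variables $q_n=k^2-V_n$ take values in a compact interval $Q$. Their density is bounded below on an open interval $Q_0\subset Q$. We fix $q_0\in Q_0$ and write $\eta=q-q_0$. In case (R), $Q_1$ is a bounded open interval on which the density of $\ell_1$ is bounded below. Positive constants $c,C$ may depend on $k$, $t$ and the distributions, and $X\asymp X'$ means $cX\le X'\le CX$.

Let $\rho=|\psi|^2$, $p={\rm Re}(\overline\psi\psi')$ and $s=|\psi'|^2$. In a layer with parameter $q$,
\begin{equation}\label{ode}
\rho'=2p,\qquad p'=s-q\rho-2\rho^2,\qquad s'=-2(q+2\rho)p .
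\end{equation}
This system conserves $h_q=s+q\rho+\rho^2$ and $\cJ=\rho s-p^2$. Our solution lies on
\[
\cM=\{(\rho,p,s)\,|\,\rho>0,\ \cJ=J^2\},\qquad J=k|t|^2 .
\]
In the coordinates $r=\sqrt\rho$, $r'=p/r$, the surface $\cM$ is a half-plane, $s=r'^2+J^2/r^2$, and \eqref{ode} is Hamiltonian with the proper Hamiltonian $h_q/2$. Its flow $F_{q,x}:\cM\to\cM$ is therefore defined for all real $q,x$. It is jointly real analytic and preserves the area $\d\mu=\d r\,\d r'$. The reflection $r'\mapsto-r'$ conjugates $F_{q,x}$ to its inverse.

The Cauchy data at the interfaces form the Markov chain $Z_n=F_{q_n,\ell_n}Z_{n-1}$ started at $z_0=(J/k,0,kJ)$. By \eqref{flux},
\begin{equation}\label{Tdef}
T_n=\cT(Z_n),\qquad \cT=\frac{4kJ}{s+k^2\rho+2kJ}.
\end{equation}
We write $F$ for the random map $F_{q_1,\ell_1}$, and $Pu=\EE\,u\circ F$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$, and $u_B$ is the $\mu$-average of $u$ over $B$.

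Our first lemma describes the flow at large amplitude.

\begin{lemma}\label{coord}
Outside a compact subset of $\cM$ there are smooth coordinates $(y,\theta)\in\,]y_*,\infty[\,\times\rr/\zz$, with $y_*\ge1$, having the following properties.
\begin{enumerate}[{\rm (1)}]
\item $\d\mu\asymp y^{1/2}\d y\,\d\theta$, $\rho\le Cy$ and $s\le Cy^2$.
\item For each $q\in Q$ there are coordinates
\[
y_q=y+\eta g(\theta)+y^{-1}R_1,\qquad \theta_q=\theta+y^{-1}R_2,
\]
in which $F_{q,x}$ is the map $(y_q,\theta_q)\mapsto(y_q,\theta_q+x\sqrt{y_q})$. Here $R_1,R_2$ are smooth functions of $(\theta,\eta,1/y)$, up to $1/y=0$.
\item The function $g$ is smooth, strictly positive, even, and strictly decreasing on $[0,1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider \eqref{ode} on $\rr^3$. For $q=0$ and $h>0$, the set $\{\cJ=0,\ h_0=h,\ \rho\ge0\}$ is a periodic orbit, with frequency (inverse period) proportional to $h^{1/4}$. Take the orbit of frequency one. The gradients $(s,-2p,\rho)$ and $(2\rho,0,1)$ of $\cJ$ and $h_0$ are independent along it. Hence, for small $q$, the orbit through any nearby point $\xi$ is closed. Let $\omega(\xi,q)$ be its frequency. Let $\vartheta(\xi,q)\in\rr/\zz$ be the time elapsed since the maximum of $\rho$, divided by the period. Both functions are smooth, and $(\omega,\vartheta,\cJ)$ are coordinates near our orbit. Denote by $\Xi(\theta,q,\cJ)$ the point with $\omega=1$ and $\vartheta=\theta$.

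The scaling $(\rho,p,s,q)\mapsto(y\rho,y^{3/2}p,y^2s,yq)$ maps orbits to orbits and multiplies frequencies by $\sqrt y$. We give the coordinates $(y,\theta)$ to the image of
\[
\xi=\Xi(\theta,q_0/y,J^2/y^3)
\]
under this scaling. At that point $h_{q_0}$ equals $y^2$ times a smooth positive function of $1/y$. The level sets of $h_{q_0}$ in $\cM$ are connected, because $J^2/\rho+q_0\rho+\rho^2$ is convex in $\rho$. So $(y,\theta)$ are coordinates outside a compact set. Part (1) follows from the scaling and from $\d\mu=\frac12y^{-1/2}\d h_{q_0}\d\theta$.

The same construction with $q$ in place of $q_0$ gives $y_q=y\,\omega(\xi,q/y)^2$ and $\theta_q=\vartheta(\xi,q/y)$. Since $\omega(\xi,q_0/y)=1$ and $\vartheta(\xi,q_0/y)=\theta$, Taylor's formula yields (2) with
\[
g(\theta)=2\,\partial_q\omega(\Xi(\theta,0,0),0).
\]
When $\cJ=0$ one can take $\psi$ real, and then
\[
\frac1\omega=2\int_0^1\frac{\d u}{\sqrt{(1-u^2)(q+A(1+u^2))}},\qquad qA+A^2=s+q\rho+\rho^2,
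\]
where $A$ is the maximum of $\rho$ on the orbit. Differentiating at $q=0$ with $(\rho,p,s)$ fixed, we get $\partial_qA=(\rho/A-1)/2$ and
\[
\partial_q\big(q+A(1+u^2)\big)=\frac{1-u^2}2+\frac{(1+u^2)\rho}{2A}.
\]
Thus $g$ is an affine function of $\rho$ on the orbit, with two strictly positive coefficients. This proves (3).
\end{proof}

We set $y=y_*$ on the remaining compact set. Suppose $z$ has coordinates $(y,\theta)$ with $y$ large. By Lemma \ref{coord}, the coordinates $(\tilde y,\tilde\theta)$ of $F_{q,x}z$ satisfy
\begin{equation}\label{step}
\begin{split}
\tilde y&=y+\eta\big(g(\theta)-g(\tilde\theta)\big)+O(y^{-1}),\\
\tilde\theta&=\theta+x\Big(\sqrt y+\frac{\eta g(\theta)}{2\sqrt y}+O(y^{-3/2})\Big)+O(y^{-1}),
\end{split}
\end{equation}
uniformly in $q\in Q$ and $x\in\rr$. Applying this to $F_{q,x}$ and to its inverse, we see that
\begin{equation}\label{bdd}
|y\circ F_{q,x}-y|\le C\quad\text{on }\cM .
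\end{equation}

Finally we introduce an energy form. Let $S$ be a unitary operator on a separable real Hilbert space with norm $|\cdot|$. For a locally square integrable function $u$ on $\cM$ with values in this space, put
\[
e(u)(z)=\EE\,|Su(Fz)-u(z)|^2,\qquad \cE(u;B)=\int_Be(u)\,\d\mu,\qquad\cE(u)=\cE(u;\cM).
\]
Constants never depend on the space, on $S$, or on $u$. For real valued $u$ we take $S=1$, and then $\cE(u)=2\langle u,(1-P)u\rangle$ on $L^2(\mu)$. The only other case we need is the shift on $\ell^2(\zz)$. We always compare values of $u$ along compositions with equally many forward and backward steps, so that the powers of $S$ cancel.

\subsection{Thin annuli}

Let $A(Y,b)=\{|y-Y|\le b\}$ and $\Delta=g(0)-g(1/2)$. Fix $\delta>0$ with $[q_0-\delta,q_0+\delta]\subset Q_0$ and $\delta\Delta\le1/8$. Set
\[
b_0=\frac{\delta\Delta}{40},\qquad
W=\Big\{\theta\,\Big|\,g(1/2)+\frac\Delta4\le g(\theta)\le g(0)-\frac\Delta4\Big\},\qquad
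j=\Big\lceil\frac{240\sqrt Y}{\delta\,g(1/2)}\Big\rceil .
\]
A {\em sweep} is a family $G_\sigma=F_{q_0+\eta(\sigma),x(\sigma)}$, $0\le\sigma\le1$, of one of two types:
\begin{enumerate}[(a)]
\item $\eta(\sigma)=\eta(0)+\sigma\delta/40$, and $x$ is constant, equal to $j$ or to $-j$;
\item $\eta$ is constant, and $x(\sigma)=\ell+3\sigma/\sqrt Y$ with $\ell\in Q_1$.
\end{enumerate}
The sweep is {\em low} if $\eta$ takes values in $[0,\delta/40]$, and {\em high} if $\eta$ takes values in $[39\delta/40,\delta]$.

\begin{lemma}\label{sweep}
Let $Y$ be large, $G$ a low sweep, $G'$ a high sweep, and $z\in A(Y,b_0)$. In the coordinates $(y,\theta)$, the map
\[
(\sigma,\sigma')\mapsto(G'_{\sigma'})^{-1}G_\sigma z
\]
has Jacobian bounded by $C$. Its range contains $A(Y,b_0)\cap\{\theta\in W\}$.
\end{lemma}

\begin{proof}
The map is composed of the changes of coordinates of Lemma \ref{coord}(2), their inverses, and the twists $(y,\theta)\mapsto(y,\theta\pm x\sqrt y)$. All of these have bounded first derivatives in $y,\theta,\sigma,\sigma'$, because $x=O(\sqrt Y)$ and $\d x/\d\sigma=O(1/\sqrt Y)$.

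Let $z'\in A(Y,b_0)$ with $\theta(z')\in W$. We must show that the curves $\sigma\mapsto G_\sigma z$ and $\sigma'\mapsto G'_{\sigma'}z'$ meet. By \eqref{step}, the lifted angle changes by more than $2$ along each curve. So each curve has a subarc that stays in the strip $0\le\theta\le1/2$ and joins its two sides.

On the first curve, \eqref{step} gives $|y-y(z')|\le3\delta\Delta/40+O(1/Y)<\delta\Delta/10$. On the second curve, \eqref{step} and the definition of $W$ give $y-y(z')<-\delta\Delta/5$ at $\theta=0$ and $y-y(z')>\delta\Delta/5$ at $\theta=1/2$. The second subarc is thus below the first on one side of the strip and above it on the other. Hence they intersect.
\end{proof}

\begin{lemma}\label{thin}
For every $b\ge b_0$ there are $b'$ and $C$ such that, for large $Y$ and $A=A(Y,b)$,
\[
\int_A|u-u_A|^2\d\mu\le CY^{\kappa-1}\,\cE(u;A(Y,b')).
\]
\end{lemma}

\begin{proof}
It is enough to treat $b=b_0$. A wider annulus is covered by a bounded number of such annuli, with consecutive ones sharing a fixed proportion of their area.

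In case (E) take sweeps of type (a) with $x=j$. In case (R) take sweeps of type (b), and read $j=1$ in what follows. Jensen's inequality, Lemma \ref{sweep} and the area formula give
\[
\int_A|u-u_A|^2\d\mu\le C\int_0^1\!\!\int_0^1\!\!\int_A|u(z)-u(z')|^2\,\d\mu(z)\,\d\sigma\,\d\sigma',
\qquad z'=(G'_{\sigma'})^{-1}G_\sigma z .
\]
Since $G_\sigma z=G'_{\sigma'}z'$,
\[
|u(z)-u(z')|\le|S^ju(G_\sigma z)-u(z)|+|S^ju(G'_{\sigma'}z')-u(z')| .
\]
The map $z\mapsto z'$ preserves $\mu$. By \eqref{bdd}, all points on the flow lines involved lie in $A(Y,b')$ for a fixed $b'$.

In case (E) we have $G_\sigma=F_{q,1}^j$ with $q=q_0+\eta(\sigma)$, and
\[
|S^ju\circ F_{q,1}^j-u|^2\le j\sum_{i=0}^{j-1}|Su\circ F_{q,1}-u|^2\circ F_{q,1}^i .
\]
The same holds for $G'$. Integration in $\sigma$ or $\sigma'$ is dominated by a constant times the expectation over $q$. We obtain the bound $Cj^2\cE(u;A(Y,b'))$, and $j^2\asymp Y$.

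In case (R) we also average each sweep over its constant $\eta$, and over $\ell$ in the lower half of $Q_1$. The pair $(q,x(\sigma))$ then has a bounded density supported in $Q_0\times Q_1$. This gives the bound $C\cE(u;A(Y,b'))$.
\end{proof}

The same construction controls the region of bounded amplitude, where \eqref{step} is not available.

\begin{lemma}\label{compact}
\begin{enumerate}[{\rm (1)}]
\item For all large $n$ the law of $Z_n$ is absolutely continuous with respect to $\mu$.
\item For every compact $B\subset\cM$ of positive area, $\int_B|u-u_B|^2\d\mu\le C_B\,\cE(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\cM$ and $q=\lambda^2$, with $\lambda$ large and $\cos\lambda=0$. Conservation of $h_q$ bounds $\rho$ on the orbit of $z$, uniformly in $\lambda$. Duhamel's formula for $\psi''+\lambda^2\psi=-2|\psi|^2\psi$ then gives $\psi(1)=O(1/\lambda)$. Using $h_q$ again, $s(1)=\lambda^2\rho(0)+O(1)$. So we may fix a real $q$ for which $Y=y(F_{q,1}z)$ is as large as we wish.

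Apply Lemma \ref{sweep} at $F_{q,1}z$ to sweeps of type (a), with $x=j$ for $G$ and $x=-j$ for $G'$. It shows that, for $n=2j+1$, the map
\[
\rr^n\ni(q_1,\dots,q_n)\mapsto F_{q_n,1}\cdots F_{q_1,1}z
\]
has a range of positive area. By Sard's theorem it has rank two somewhere. Being analytic, it has rank two almost everywhere. In case (R) it follows that the analytic map $F_{q_n,\ell_n}\cdots F_{q_1,\ell_1}z$ on $(\rr\times]0,\infty[)^n$ also has rank two almost everywhere. Taking $z=z_0$ proves (1) for this $n$. Invariance of $\mu$ extends it to all larger $n$.

Call a {\em word} a product of maps $F_{q,\ell}^{\pm1}$ whose exponents sum to zero, with $q\in Q_0$, and with $\ell\in Q_1$ in case (R), $\ell=1$ in case (E). Words form a group. Let $w_0$ be a product of $n$ forward maps, with parameters in these intervals, at which the above rank is two. As $w$ runs over nearby products, $w_0^{-1}wz$ covers a neighborhood of $z$. Hence all orbits of the group are open. As $\cM$ is connected, there is only one orbit.

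Fix an annulus $A$ to which Lemma \ref{thin} applies. Any $z$ is sent into the interior of $A$ by some word $w=F_1^{\pm1}\cdots F_r^{\pm1}$. There is then a neighborhood $O$ of $z$ such that $wO\subset A$ for all parameters of $F_1,\dots,F_r$ in a small box. The operators $u\mapsto Su\circ F_i$ are isometries and the powers of $S$ cancel in $w$, so
\[
\|u-u_A\|_{L^2(O)}\le\|u-u_A\|_{L^2(A)}+\sum_{i=1}^r\|Su\circ F_i-u\| .
\]
Squaring and averaging over the box gives $\int_O|u-u_A|^2\d\mu\le C_O\cE(u)$. Finitely many such $O$ cover $B$.
\end{proof}

\subsection{Resonances}

The circles $y=m^2$ divide the region of large $y$ into cells
\[
\cC_m=\{m^2\le y<(m+1)^2\},\qquad\mu(\cC_m)\asymp m^2 .
\]
Write $u_m=u_{\cC_m}$ and $\cE_m=\cE(u;\cC_{m-1}\cup\dots\cup\cC_{m+2})$. The next lemma says that the resistance between neighboring cells is $O(m^{\kappa-1})$.

\begin{lemma}\label{cell}
For large $m$,
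\[
\int_{\cC_m}|u-u_m|^2\d\mu\le Cm^2\cE_m,\qquad |u_{m+1}-u_m|^2\le Cm^{\kappa-1}(\cE_m+\cE_{m+1}).
\]
\end{lemma}

\begin{proof}
For integer $i$ let $A_i=\{i\le y<i+1\}$ and $U_i=u_{A_i}$. Let $\bar u$ be the function equal to $U_i$ on $A_i$. For $i\asymp m^2$ we have $\mu(A_i)\asymp m$, and Lemma \ref{thin} gives
\begin{equation}\label{unit}
\int_{A_i}|u-U_i|^2\d\mu+m|U_{i+1}-U_i|^2\le Cm^{2\kappa-2}\cE(u;A(i,b')).
\end{equation}
In case (R), summing over $O(m)$ annuli shows that $|U_i-U_{i'}|^2\le C\cE_m$ whenever $A_i,A_{i'}\subset\cC_m\cup\cC_{m+1}$. Both assertions follow. From now on we are in case (E).

\smallskip\noindent{\em Step 1.} We claim that there are $D_0$ and $c_1\in\,]0,1[$ with the following property. Let $I\subset[m^2,(m+1)^2]$ be an interval of integers at distance $D\ge D_0$ from $\{m^2,(m+1)^2\}$, with at most $c_1D$ elements. Then
\begin{equation}\label{block}
\sum_{i,i'\in I}|U_i-U_{i'}|^2\le CmD\,\cE_I,\qquad \cE_I=\cE\big(u;\{\dist(y,I)\le D/2\}\big).
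\end{equation}

Put $\Gamma(\theta,a)=g(\theta)-g(\theta+a)$. This function has mean zero in $\theta$. Its first Fourier coefficient has modulus $2\hat g\,|\sin\pi a|$, where $\hat g=\int_0^1g(\theta)\cos2\pi\theta\,\d\theta>0$ by Lemma \ref{coord}(3). Hence
\[
\max_\theta\Gamma(\theta,a)\ge c\,\dist(a,\zz),\qquad
|\Gamma|+|\partial_\theta\Gamma|\le C\dist(a,\zz),\qquad|\partial_a\Gamma|\le C .
\]
Let $i_0=\min I$. Then $\dist(\sqrt{i_0},\zz)\asymp D/m$. Let $\theta_0$ maximize $\Gamma(\cdot,\sqrt{i_0})$. For a small constant $c_2<1/4$ we have $\Gamma(\theta,\sqrt y)\asymp D/m$ on the box
\[
B=\{|\theta-\theta_0|\le c_2,\ |y-i_0|\le c_2D\}.
\]
Let $B'$ be the concentric box of half the size.

For $\eta\in[\delta/2,\delta]$ and $\eta'\in[-\delta,-\delta/2]$ put $\Psi=F_{q_0+\eta',1}^{-1}F_{q_0+\eta,1}$. Two applications of \eqref{step} give
\[
\theta\circ\Psi=\theta+O(1/m),\qquad y\circ\Psi=y+(\eta-\eta')\,\Gamma(\theta,\sqrt y)+O(1/m).
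\]
If $D_0$ is large, then on $B$ the map $\Psi$ raises $y$ by an amount $\asymp D/m$. This amount is at most $1/2$, since $\delta\Delta\le1/8$. Choose $c_3$ so small that the first $c_3m$ iterates of any point of $B'$ stay in $B$. Then choose $c_1\le c_2/2$ so small that these iterates raise $y$ by more than $c_1D$.

Let $i<i'$ belong to $I$. For each $z\in A_i\cap B'$, at least $cm/D$ of these iterates lie in $A_{i'}$. Since $\mu(A_i\cap B')\asymp m$,
\[
\frac{m^2}D\sum_{i,i'\in I}|U_i-U_{i'}|^2\le C\sum_{n\le c_3m}\|\bar u\circ\Psi^n-\bar u\|^2_{L^2(B')} .
\]
Invariance of $\mu$ gives
\[
\|\bar u\circ\Psi^n-\bar u\|_{L^2(B')}\le2\|u-\bar u\|_{L^2(B)}+n\|u\circ\Psi-u\|_{L^2(B)} .
\]
By \eqref{unit}, $\|u-\bar u\|_{L^2(B)}^2\le Cm^2\cE_I$. Also
\[
|u\circ\Psi-u|\le|Su\circ F_{q_0+\eta,1}-u|+|Su\circ F_{q_0+\eta',1}-u|\circ\Psi,
\]
so the average of $\|u\circ\Psi-u\|^2_{L^2(B)}$ over $\eta,\eta'$ is at most $C\cE_I$. The averaged sum over $n$ is therefore at most $Cm^3\cE_I$. This proves \eqref{block}.

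\smallskip\noindent{\em Step 2.} Let $d(i)$ be the distance from $i$ to $\{m^2,(m+1)^2\}$. Cut the integers of $[m^2,(m+1)^2[$, from left to right, into intervals $I_l$. The interval that starts at $i$ is given $\max(1,\lfloor c_1d(i)/8\rfloor)$ elements. Put $D_l=1+d(\min I_l)$. Let $B_l=\bigcup_{i\in I_l}A_i$, so that $\mu(B_l)\asymp mD_l$.

If $D_l$ exceeds a suitable constant, \eqref{block} applies to $I_l\cup I_{l+1}$. Otherwise this union has a bounded number of elements and \eqref{unit} suffices. In both cases
\[
\int_{B_l}|u-u_{B_l}|^2\d\mu\le Cm^2E_l,\qquad|u_{B_{l+1}}-u_{B_l}|^2\le C\frac m{D_l}E_l,
\]
where $E_l$ is the energy of $u$ in the neighborhood of $B_l\cup B_{l+1}$ required by these two estimates. Only a bounded number of the $D_l$ lie in any dyadic range. So these neighborhoods have bounded overlap, and $\sum_lE_l\le C\cE_m$.

Let $I_{l_0}$ be the interval at the middle of the cell. For $l'$ between $l$ and $l_0$ we have $D_l/D_{l'}\le C\e^{-c|l-l'|}$. Therefore
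\[
(mD_l)^{1/2}|u_{B_l}-u_{B_{l_0}}|\le Cm\sum_{l'}\e^{-c|l-l'|/2}E_{l'}^{1/2}.
\]
By Young's inequality, $\sum_l\mu(B_l)|u_{B_l}-u_{B_{l_0}}|^2\le Cm^2\cE_m$. This proves the first assertion.

The first assertion implies $|U_i-u_m|^2\le Cm\cE_m$ for every $A_i\subset\cC_m$. We use this in $\cC_m$ and $\cC_{m+1}$, and \eqref{unit} at $i=(m+1)^2-1$. The second assertion follows.
\end{proof}

\begin{lemma}\label{poincare}
For every large integer $M$ there is a partition of $\cM$ into relatively compact sets $B$, with $\mu(B)\ge cM^3$, such that
\[
\sum_B\int_B|u-u_B|^2\d\mu\le C\int(y+M^{3+\kappa})\,e(u)\,\d\mu .
\]
\end{lemma}

\begin{proof}
The first set is $\{y<(M+1)^2\}$, whose area is $\asymp M^3$. Fix $m_0$ beyond which Lemma \ref{cell} holds. For $m_0\le m\le M$ the Cauchy--Schwarz inequality gives $|u_m-u_{m_0}|^2\le CM^\kappa\cE(u)$. We use Lemma \ref{cell} on each of these cells, and Lemma \ref{compact} on $\{y\le(m_0+1)^2\}$. The first set then contributes at most $CM^{3+\kappa}\cE(u)$.

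The other sets are unions of consecutive cells. The set that starts with $\cC_m$, $m>M$, consists of $n=\lceil M^3/m^2\rceil\le m$ cells. Its area is $\asymp nm^2\ge M^3$. By Lemma \ref{cell} it contributes at most
\[
C\big(m^2+n(n-1)m^{\kappa+1}\big)\sum_{m'=m}^{m+n-1}\cE_{m'} .
\]
Finally, $n(n-1)m^{\kappa+1}\le2M^6m^{\kappa-3}\le2M^{3+\kappa}$.
\end{proof}

We now prove an estimate in the opposite direction. In case (E) it shows that each resonance is a bottleneck.

\begin{lemma}\label{cut}
For large $Y$ there is $\Phi:\cM\to[0,1]$, equal to $0$ on $\{y\le Y\}$ and to $1$ on $\{y\ge4Y\}$, such that for real $u\in L^2(\mu)$,
\[
|\langle u,(P-1)\Phi\rangle|\le CY^{-\kappa/4}\,\cE(u)^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose $\chi:\cM\to[0,1]$ equals $0$ for $y<X$ and $1$ for $y>X+C$. By \eqref{bdd}, $(P-1)\chi$ is supported in an annulus $A(X,b)$ with $b$ fixed. Its integral vanishes, since $1-\chi$ is integrable and $\mu$ is invariant. So we may subtract from $u$ its average over this annulus, and Lemma \ref{thin} yields
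\begin{equation}\label{onecut}
|\langle u,(P-1)\chi\rangle|\le C\|(P-1)\chi\|_\infty\,X^{1/4}X^{(\kappa-1)/2}\,\cE(u;A(X,b'))^{1/2}.
\end{equation}

In case (R) let $\Phi$ be the average of the indicators of $\{y\ge X\}$ over the integers $X\in[2Y,3Y]$. By \eqref{onecut} and the Cauchy--Schwarz inequality, the constant is $CY^{1/4}Y^{-1/2}$, as required.

In case (E) let $X=m^2$, $\zeta=y-m^2$ and $\varepsilon=1/(2m)$. For bounded $\zeta$, \eqref{step} becomes
\[
\tilde\theta-\theta=\varepsilon(\zeta+\eta g(\theta))+O(\varepsilon^2)\pmod 1,\qquad
\tilde\zeta-\zeta=-\varepsilon\eta g'(\theta)(\zeta+\eta g(\theta))+O(\varepsilon^2).
\]
Put $H(\zeta,\theta)=\frac12\EE(\zeta+\eta g(\theta))^2$. For a fixed smooth function $\chi(\zeta,\theta)$, Taylor's formula gives
\[
(P-1)\chi=\varepsilon\,(\partial_\zeta H\,\partial_\theta\chi-\partial_\theta H\,\partial_\zeta\chi)+O(\varepsilon^2).
\]
Choose a smooth $\chi_0:\rr\to[0,1]$ that vanishes below $1+\max_\theta H(0,\theta)$ and equals $1$ near $+\infty$. Let $\chi=\chi_0(H)$ for $\zeta>0$ and $\chi=0$ for $\zeta\le0$. This function is smooth, equals $1$ for $\zeta\ge C$, and makes the term of order $\varepsilon$ vanish. Hence $\|(P-1)\chi\|_\infty\le C/X$, and the constant in \eqref{onecut} is $CX^{-1/4}$.

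Let $\Phi$ be the average of these functions over the squares $X\in[2Y,3Y]$. There are $\asymp Y^{1/2}$ of them, so the Cauchy--Schwarz inequality gives the constant $CY^{-1/4}Y^{-1/4}$.
\end{proof}

\subsection{Spreading of densities}

In this subsection $Z_0$ is distributed according to $f\,\d\mu$, where $f$ is a bounded probability density with compact support. We write $\PP_f$ for the law of this chain, and constants may depend on $f$. The density of $Z_n$ is $f_n=P^{*n}f$, where $P^*v=\EE\,v\circ F^{-1}$. Note that $f_n\le\sup f$, and that $f_n$ is supported in $\{y\le C(n+1)\}$ by \eqref{bdd}. Put
\[
\nu=\frac3{3+\kappa}<1 .
\]

\begin{proposition}\label{nash}
For $n\ge1$ one has $\|f_n\|^2\le Cn^{-\nu}$ and $\langle f,f_n\rangle\le Cn^{-\nu}$.
\end{proposition}

\begin{proof}
We first show that, for every $\varepsilon>0$,
\begin{equation}\label{apriori}
\PP_f\big(y(Z_n)\ge\varepsilon n\big)\le C_\varepsilon\e^{-c_\varepsilon n}.
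\end{equation}
Let $\bar\eta=\EE\eta$. Put $w=y+\bar\eta g(\theta)$ where $y>y_*$, and $w=y_*$ elsewhere. The increments of $w$ are bounded, and by \eqref{step} they equal
\[
(\eta-\bar\eta)\big(g(\theta)-g(\tilde\theta)\big)+O(1/y).
\]
Replace $\tilde\theta$ by $\theta+\ell_1\sqrt y$, which is independent of $\eta$. This changes the increment by $O(\min(1,(1+\ell_1)/\sqrt y))$. Hence $Pw-w\to0$ uniformly as $y\to\infty$. For $0<\lambda\le1$ it follows that $P\e^{\lambda w}\le(1+C\lambda^2)\e^{\lambda w}+C_\lambda$. Iteration and Markov's inequality, with $\lambda$ a small multiple of $\varepsilon$, give \eqref{apriori}.

Since $\langle Pf_{n+1},f_n\rangle=\|f_{n+1}\|^2$, we have
\begin{equation}\label{diss}
\EE\,\|f_{n+1}\circ F-f_n\|^2=\|f_n\|^2-\|f_{n+1}\|^2 .
\end{equation}
In particular $\|f_n\|$ is non-increasing. Let $N$ be large. Let $\varphi$ equal $1$ on $[2N,3N]$, vanish outside $[N,4N]$, and be linear in between. Define the $\ell^2(\zz)$-valued function
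\[
u(z)=\big(\varphi(n)f_n(z)\big)_{n\in\zz},
\]
and let $S$ be the shift $(Sv)_n=v_{n+1}$. By \eqref{diss},
\[
\cE(u)\le2\sum_{n\ge N}\big(\|f_n\|^2-\|f_{n+1}\|^2\big)+\frac2{N^2}\sum_{n=N}^{4N}\|f_n\|^2\le C\|f_N\|^2 .
\]

We apply Lemma \ref{poincare} with $M=\lfloor(\varepsilon N)^{1/(3+\kappa)}\rfloor$. On its right hand side, the region $y\le\varepsilon N$ contributes at most $C\varepsilon N\|f_N\|^2$, with $C$ independent of $\varepsilon$. In the region $y>\varepsilon N$ we use $e(u)\le2|u|^2+2P|u|^2$, the bounds on $f_n$ and its support, \eqref{bdd} and \eqref{apriori}. This region contributes at most $C_\varepsilon N^2\e^{-c_\varepsilon N}$. Moreover, each $f_n$ has integral one, so
\[
\sum_B\mu(B)|u_B|^2=\sum_n\varphi(n)^2\sum_B\frac1{\mu(B)}\Big(\int_Bf_n\,\d\mu\Big)^2\le CNM^{-3}.
\]
On the other hand, $\int|u|^2\d\mu\ge N\|f_{3N}\|^2$. We conclude that
\[
\|f_{3N}\|^2\le C\varepsilon\|f_N\|^2+C_\varepsilon N^{-\nu}.
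\]
Fix $\varepsilon$ with $C\varepsilon\le1/6$. The numbers $x_i=3^{i\nu}\|f_{3^i}\|^2$ then satisfy $x_{i+1}\le x_i/2+C$ for large $i$, so they are bounded. Monotonicity gives the first estimate.

The reflection $r'\mapsto-r'$ conjugates $P$ to $P^*$, so $\|P^nf\|^2\le Cn^{-\nu}$ as well. The second estimate follows from $\langle f,f_n\rangle=\langle P^if,f_{n-i}\rangle$ with $i=\lfloor n/2\rfloor$.
\end{proof}

\begin{proposition}\label{exit}
For $N\ge1$ and $R>0$,
\[
\PP_f\Big(\max_{n\le N}y(Z_n)\ge RN^{\beta/2}\Big)\le CR^{-\kappa/4}.
\]
Moreover, $\sum_n\langle f,f_n\rangle=\infty$.
\end{proposition}

\begin{proof}
We may assume that $N\ge2$. Put $\lambda=1-1/N$. Let $Y$ be so large that Lemma \ref{cut} applies and $f$ is supported in $\{y\le Y\}$. Let $\tau$ be the exit time from $B=\{y<4Y\}$. Let $v$ be the density of the measure
\[
\sum_{n\ge0}\lambda^n\,\PP_f(Z_n\in\cdot\,,\ n<\tau).
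\]
It is bounded, vanishes outside $B$, and satisfies $v=f+\lambda1_BP^*v$. Thus $\|v\|^2=\langle f,v\rangle+\lambda\langle v,Pv\rangle$, and
\[
\cE(v)\le\frac2\lambda\langle f,v\rangle\le4\sum_{n\ge0}\lambda^n\langle f,f_n\rangle .
\]

Let $\tau'$ be an independent time with $\PP(\tau'>n)=\lambda^n$, and let $\Phi$ be given by Lemma \ref{cut}. Summing the increments of $\Phi(Z_n)$ up to time $\min(\tau,\tau')$ gives
\[
\langle v,(P-1)\Phi\rangle=\EE_f\,\Phi(Z_{\min(\tau,\tau')})\ge\PP_f(\tau\le\tau')\ge\e^{-1}\PP_f(\tau\le N).
\]
Hence
\begin{equation}\label{exitbound}
\PP_f(\tau\le N)\le CY^{-\kappa/4}\Big(\sum_{n\ge0}\lambda^n\langle f,f_n\rangle\Big)^{1/2}.
\end{equation}
By Proposition \ref{nash} the sum is at most $CN^{1-\nu}=CN^{\kappa\beta/4}$. The choice $4Y=RN^{\beta/2}$ proves the first assertion for large $R$. For bounded $R$ it is trivial.

Since $\|f_n\|\to0$, the time $\tau$ is almost surely finite. If $\sum_n\langle f,f_n\rangle$ were finite, letting $N\to\infty$ in \eqref{exitbound} would give $1\le CY^{-\kappa/4}$ for all large $Y$. This is impossible.
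\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first consider the chain under $\PP_f$, and still write $T_n=\cT(Z_n)$. By \eqref{Tdef} and Lemma \ref{coord}, $\cT\ge cy^{-2}$. So Proposition \ref{exit} gives, for $K\ge1$,
\begin{equation}\label{lower}
\PP_f\Big(\min_{n\le N}T_n\le K^{-1}N^{-\beta}\Big)\le CK^{-1/8}.
\end{equation}

Next let $Y=n^{\beta/2}$ and $B=\{y\le K^{1/2}Y,\ \cT\ge KY^{-2}\}$. On $B$ we have $r^2\le CK^{1/2}Y$ and $r'^2\le s\le CY^2/K$. Hence $\mu(B)\le CK^{-1/4}Y^{3/2}$. Since $Y^{3/2}=n^\nu$, Proposition \ref{nash} gives
\[
\PP_f(Z_n\in B)\le\|f_n\|\,\mu(B)^{1/2}\le CK^{-1/8}.
\]
Proposition \ref{exit} gives the same bound for the event $y(Z_n)>K^{1/2}Y$. Therefore
\begin{equation}\label{upper}
\PP_f\big(T_n\ge Kn^{-\beta}\big)\le CK^{-1/8}.
\end{equation}
Estimates \eqref{lower} and \eqref{upper} prove Part (1) under $\PP_f$.

Take $K=i^9$ and $N=2^i$. By \eqref{lower} and the Borel--Cantelli lemma, almost surely $\min_{n\le2^i}T_n>i^{-9}2^{-i\beta}$ for all large $i$. Let $X_i$ be the proportion of $n\in\,]2^{i-1},2^i]$ with $T_n\ge i^9n^{-\beta}$. By \eqref{upper}, $\sum_i\EE_fX_i<\infty$, so $X_i\to0$ almost surely. This proves Part (2) under $\PP_f$.

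We now return to the chain started at $z_0$. By Lemma \ref{compact}, $Z_{n_0}$ has a density for some $n_0$. This density is a countable convex combination of bounded densities with compact support. By the Markov property, the law of $(Z_{n_0+n})_{n\ge0}$ is the same combination of the corresponding laws $\PP_f$. A fixed shift of $n$ only changes constants, and $c\le T_n\le1$ for $n\le n_0$ by \eqref{bdd}. Parts (1) and (2) follow, the first by dominated convergence.

It remains to prove (3). We claim that if $0\le u\le1$ and $Pu\le u$ almost everywhere, then $Pu=u$ almost everywhere. Otherwise $u-Pu\ge cf$ for some bounded density $f$ with compact support. Since $\sum_nP^n(u-Pu)\le1$, this would give
\[
\sum_n\langle f,f_n\rangle=\sum_n\langle P^nf,f\rangle\le1/c,
\]
contrary to Proposition \ref{exit}.

Let $O\subset\cM$ be open and non-empty. Let $u(z)$ be the probability that the chain started at $z$ visits $O$ at some time $n\ge0$. Then $Pu\le u$, so $Pu=u$ almost everywhere. By Jensen's inequality the claim also applies to $1-u^2$. Thus
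\[
e(u)=P(u^2)-2uPu+u^2=0\quad\text{almost everywhere}.
\]
By Lemma \ref{compact}(2), $u$ is almost everywhere constant. The constant is $1$, since $u=1$ on $O$.

For every $n\ge n_0$ the law of $Z_n$ is absolutely continuous, so the chain almost surely visits $O$ at or after time $n$. It therefore visits $O$ infinitely often. The open set $O=\{\cT>1-\varepsilon\}$ contains $z_0$ for every $\varepsilon>0$, and (3) follows.\hfill$\Box$

\end{document}
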